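\documentclass{amsart}
\usepackage{amssymb}

\title[Several cycles of specified multiplier]{Critical orbits of polynomials with several cycles of specified multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P30 (Primary) 37P45 (Secondary)}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}
\newcommand{\polym}[1]{\mathsf{P}_{#1}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\begin{abstract}
Ingram showed that a polynomial of large height, with a cycle of given period and given non-zero multiplier, has two critical points of large canonical height. We show that $k$ cycles of comparable periods force $k+1$ such critical points, with constants independent of the periods. The non-zero multipliers are arbitrary when the periods are large, and otherwise need only avoid a fixed exceptional set containing no non-repelling tuple. For long cycles we obtain the asymptotically sharp inequality. We also show that the multipliers of any $d-1$ long cycles determine a polynomial of degree $d$ up to finitely many conjugacy classes.
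\end{abstract}

\maketitle

\section{Introduction}

By the Fatou--Shishikura inequality, a complex polynomial with $k$ non-repelling cycles of non-zero multiplier has at least $k$ infinite critical orbits. Once the multipliers are specified, one expects the polynomials with only $k$ infinite critical orbits to have bounded height, as the post-critically finite polynomials do~\cite{pcfpoly}. Epstein asked this for one parabolic fixed point, and Ingram~\cite[Theorem~1]{pern} proved more: if $f$ has degree $d$ and a cycle of period $n$ and multiplier $\lambda\neq 0$, then either $h(f)\leq Ah(\lambda)+B$, or two independent critical points have canonical height greater than $\epsilon h(f)$. The constants there depend on $d$ and $n$. In this paper we treat any number of cycles, and remove the dependence on the period.

Let $\polym{d}$ be the space of conjugacy classes of polynomials of degree $d\geq 2$. For $f$ defined over a number field $K$, let $G_v$ be its escape rate at the place $v$. Sums over places always carry the weights $[K_v:\QQ_v]/[K:\QQ]$, so that the canonical height is $\hat{h}_f=\sum_v G_v$. We set
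\[h(f)=\sum_v\max_{f'(c)=0}G_v(c),\qquad \hcrit(f)=\sum_{f'(c)=0}\hat{h}_f(c).\]
Here and below, sums over critical points are taken with multiplicity. We have $h\leq\hcrit\leq (d-1)h$, and both functions are commensurate with any ample Weil height on $\polym{d}$ by~\cite{pcfpoly, hcrit}. Periods are exact periods.

\begin{Theorem}\label{th:main}
Let $d\geq 2$, $k\geq 1$ and $\tau\geq 1$. There are constants $\epsilon>0$, $A$, $B$, $N$, and a constructible set $Z\subseteq\Gm^k$, defined over $\QQ$ and having no complex point in the closed unit polydisk, with the following property. Let $f\in\polym{d}(\overline{\QQ})$ have $k$ distinct cycles, with non-zero multipliers $\lambda_1,\dots,\lambda_k$ and periods
\begin{equation}\label{eq:periods}n_1\leq\dots\leq n_k\leq\tau n_1^2.\end{equation}
If $n_1<N$, assume that $(\lambda_1,\dots,\lambda_k)\notin Z$. Then either
\[h(f)\leq A\sum_{i=1}^k\frac{h(\lambda_i)}{n_i}+B,\]
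or $f$ has $k+1$ distinct critical points $c$ with $\hat{h}_f(c)>\epsilon h(f)$.
\end{Theorem}

Since $Z$ misses an open subset of $\CC^k$, it lies in a hypersurface. The hypothesis on the multipliers holds whenever the cycles are all non-repelling under some embedding of $\overline{\QQ}$ in $\CC$. In particular we have the following.

\begin{Corollary}
The $f\in\polym{d}(\overline{\QQ})$ which have $k$ parabolic cycles of a common, unspecified period, and at most $k$ critical points with infinite orbit, form a set of bounded height. Only finitely many of them are defined over any one number field.
\end{Corollary}

For long cycles there is a more precise statement: roughly, no $k$ critical points carry more than a proportion $k/(k+1)$ of the critical height. Put
\[\hcrit^{[k]}(f)=\min_{\#\mathcal{C}\leq k}\ \sum_{f'(c)=0,\ c\notin\mathcal{C}}\hat{h}_f(c).\]
The points of $\mathcal{C}$ are removed with their full multiplicity, so this is at most the $k$-depleted critical height $\hcrit^{(k)}(f)$ considered in~\cite{pern}.

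\begin{Theorem}\label{th:sharp}
There is a constant $C=C(d,k,\tau)$ such that if $f\in\polym{d}(\overline{\QQ})$ has $k$ distinct cycles with periods satisfying~\eqref{eq:periods} and any non-zero multipliers $\lambda_i$, then
\[\hcrit(f)\leq (k+1)\hcrit^{[k]}(f)+\sum_{i=1}^k\frac{h(\lambda_i)}{n_i}+C\bigl(n_1^{-1/5}h(f)+1\bigr).\]
\end{Theorem}

The number $k+1$ is optimal in both theorems, in every degree $d\geq k+2$ (Remark~\ref{rem:sharp}). When there are $d-1$ cycles the depleted height vanishes, and we obtain a moduli height from the least possible number of multipliers.

\begin{Corollary}\label{cor:moduli}
There are $N$ and $B$, depending only on $d$, such that the multipliers of any $d-1$ distinct cycles of period $n\geq N$ of any $f\in\polym{d}(\overline{\QQ})$ satisfy
\[\tfrac12 h(f)-B\leq\frac1n\sum_{i=1}^{d-1}h(\lambda_i)\leq (d-1)^2h(f)+B.\]
\end{Corollary}

Comparisons of this kind were known for the multipliers of all cycles of a large period, by Gauthier, Okuyama and Vigny~\cite{gov}, and of all cycles of periods $1$ and $2$, by Huguin~\cite{huguin}.

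One cannot in general ask for the critical points in Theorem~\ref{th:main} to be independent in the sense of Baker and DeMarco~\cite{bd} (recalled in Section~\ref{sec:one}). The odd polynomials $z+z(z^2-t^2)^2$ have two parabolic fixed points and unbounded height, but at most two independent critical points. For one cycle we do retain independence, and no exceptional set is needed.

\begin{Theorem}\label{th:one}
There is a constant $B$, depending only on $d$, such that if $f\in\polym{d}(\overline{\QQ})$ has a cycle of period $n$ and multiplier $\lambda\neq 0$, then either $h(f)\leq h(\lambda)/n+B$, or $f$ has independent critical points $c_1$, $c_2$ with
\[\min\{\hat{h}_f(c_1),\hat{h}_f(c_2)\}\geq\frac{1}{(d-1)^2}\left(h(f)-\frac{h(\lambda)}{n}-B\right).\]
\end{Theorem}

This is the easiest of our results. It adapts the argument of~\cite{pern}, in the sharpened form which Ingram gave over function fields in~\cite{gaps}, where a number field analogue is also suggested. We run that argument along the cycle instead of passing to an iterate.

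Several cycles call for a different method, because at a place of bad reduction a single critical point can account for many non-repelling cycles. For a long cycle we use the adelic energy pairing of Favre and Rivera-Letelier~\cite{frl} and Baker and Rumely~\cite{br}, with errors proportional to $h(f)$ as in work of Looper~\cite{looper}. If the multiplier has small height, then at most places of bad reduction the cycle passes exponentially close to a critical point. Two cycles close to the same critical point shadow one another for a long time, and the product formula allows this only rarely. So each cycle needs a critical point of its own, and one more critical point escapes. For short cycles we apply the Fatou--Shishikura inequality to rescaling limits, constructed with an ultrafilter in the spirit of Luo~\cite{luo} and Favre and Gong~\cite{fgong}. This gives long critical orbits trapped in small disks, and these have large height by an argument going back to Baker~\cite{baker} and Benedetto~\cite{benedetto}.

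Over function fields we can drop~\eqref{eq:periods}, and also separate the critical orbits.

\begin{Theorem}\label{th:geom}
There is an $N=N(d)$ with the following property. Let $\Bbbk$ be algebraically closed, of characteristic $0$ or greater than $d$, and let $f$ be a non-isotrivial polynomial of degree $d$ over the function field of a curve over $\Bbbk$. If $f$ has $k$ distinct cycles, of any periods $\geq N$, with multipliers in $\Bbbk^\times$, then $f$ has $k+1$ critical points with infinite, pairwise disjoint orbits.

Consequently, given $n_1,\dots,n_{d-1}\geq N$ and $\lambda_1,\dots,\lambda_{d-1}\in\Bbbk$, only finitely many classes in $\polym{d}(\Bbbk)$ have $d-1$ distinct cycles with these periods and multipliers.
\end{Theorem}

Over $\CC$, the last assertion follows for generic multipliers from a theorem of Gorbovickis~\cite{gorb}. Here it holds for all multipliers.

The statement one would most like is Theorem~\ref{th:main} with no condition~\eqref{eq:periods} and with $Z$ empty. We prove this for $k=1$, but for $k\geq 2$ we do not know whether either restriction is necessary. Proposition~\ref{prop:tame} is a partial result for unrestricted large periods over number fields. We do not treat rational functions.

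Section~\ref{sec:local} contains the local estimates, and Section~\ref{sec:one} proves Theorem~\ref{th:one}. Long cycles are the subject of Section~\ref{sec:long}, and short cycles of Section~\ref{sec:short}, which completes the proof of Theorem~\ref{th:main}. Section~\ref{sec:function} proves Theorem~\ref{th:geom}.

\section{Local inequalities}\label{sec:local}

In this section we work over an algebraically closed field of characteristic $0$ or greater than $d$, complete for a non-trivial absolute value. In the archimedean case this is $\CC$ with its usual absolute value. We call the absolute value \emph{tame} if it is non-archimedean with residue characteristic $0$ or greater than $d$.

Here and in the later sections we conjugate $f$ so that it is monic with $f(0)=0$. Write $f'(z)=d\prod_{i=1}^{d-1}(z-c_i)$ and $\|\mathbf{c}\|=\max|c_i|$, and set
\[G(z)=\lim_{n\to\infty}d^{-n}\log^+|f^n(z)|,\qquad M=\max_i G(c_i).\]
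The first lemma is essentially in~\cite{pcfpoly}.

\begin{Lemma}\label{lem:basic}
There is a constant $\kappa\geq\log^+|2|+\bigl|\log|d|\bigr|$, depending only on $d$ and the restriction of $|\cdot|$ to the prime field, and equal to $0$ in the tame case, such that $\bigl|M-\log^+\|\mathbf{c}\|\bigr|\leq\kappa$ and, for all $x,y,z$,
\begin{gather}
\bigl|\max\{G(z),M\}-\max\{\log|z|,M\}\bigr|\leq\kappa,\label{eq:green}\\
|f(x)-f(y)|\leq e^{\kappa}\max\{|x|,|y|,e^M\}^{d-1}|x-y|.\label{eq:diff}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\ell=\log^+\|\mathbf{c}\|$ and $\phi(z)=\max\{\log|z|,\ell\}$. The terms $O(1)$ below have the stated dependence and vanish in the tame case. The coefficient of $z^j$ in $f$ is a form of degree $d-j$ in $\mathbf{c}$ over $\ZZ[1/d!]$, so it has size at most $e^{(d-j)\ell+O(1)}$. This gives~\eqref{eq:diff} with $\ell$ in place of $M$. It also gives $\phi\circ f\leq d\phi+O(1)$, whence $G\leq\phi+O(1)$. If $\log|z|>\ell+O(1)$, then $\log|f(z)|\geq d\log|z|-O(1)\geq\log|z|$, whence $G(z)\geq\log|z|-O(1)$. So $\max\{G,\ell\}=\phi+O(1)$ and $M\leq\ell+O(1)$. It remains to show that $M\geq\ell-O(1)$, for which we may assume $\ell>0$.

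The critical values $f(c_i)$ are forms of degree $d$ in $\mathbf{c}$. They have no common non-trivial zero in characteristic $0$ or greater than $d$, since a polynomial vanishing at all of its critical points then has only one root. By the Nullstellensatz (by reduction, in the tame case), $\log|f(c_i)|\geq d\ell-O(1)$ for some $i$. Thus $\max\{dM,\ell\}\geq d\ell-O(1)$, which suffices because $M\geq 0$.
\end{proof}

We put $w=M+\kappa$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:lip}
|f(x)-f(y)|\leq e^{2dw}|x-y|\quad\text{if } G(x)\leq M\text{ and }|x-y|\leq 1.
\end{equation}

\begin{Lemma}\label{lem:far}
If $G(c)=M>4\kappa$ and $G(z)=0$, then $\log|z-c|\geq M-(d+2)\kappa$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:green} we have $\log|f(c)|\geq dM-\kappa>M+3\kappa$, while $|z|$, $|c|$ and $|f(z)|$ are at most $e^{M+\kappa}$. Hence $\log|f(c)-f(z)|\geq dM-2\kappa$. Now apply~\eqref{eq:diff}.
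\end{proof}

The next estimate is of the kind used in~\cite{baker, benedetto}.

\begin{Lemma}\label{lem:vand}
There is a $C_0=C_0(d)$ such that any $T\geq 2$ distinct points $x_j$ satisfy
\[\sum_{i<j}\log|x_i-x_j|\leq T\sum_j G(x_j)+C_0wT\log T.\]
\end{Lemma}

\begin{proof}
Write $0\leq a<T$ in base $d$ as $\sum a_ld^l$, and let $R_a=\prod_l(f^l)^{a_l}$, which is monic of degree $a$. By~\eqref{eq:green}, $\log|f^l(x)|\leq d^lG(x)+w$, so $\log|R_a(x)|\leq aG(x)+O(w\log T)$. Now expand the determinant $\det(R_a(x_j))=\pm\prod_{i<j}(x_i-x_j)$. In the archimedean case its $T!$ terms are accounted for by $w\geq\log 2$.
\end{proof}

For the rest of the section fix an integer $m\geq 1$, and let $r=e^{-2dmw}$.

\begin{Lemma}\label{lem:holder}
If $|x-y|\leq r$, then $G(y)\leq\max\{G(x),d^{-m}M\}+3\kappa$. If moreover $G(x)=0$, then $G(y)\leq 3d^{-m}w$.
\end{Lemma}

\begin{proof}
Let $j$ be the least index in $[0,m]$ with $G(f^j(x))>M$, or $j=m$ if there is none. By~\eqref{eq:lip}, $|f^j(x)-f^j(y)|\leq 1$. Two applications of~\eqref{eq:green} give $d^jG(y)\leq\max\{d^jG(x),M\}+3\kappa$, and both claims follow.
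\end{proof}

For $x\neq y$ put $\chi(x,y)=\log^+(r/|x-y|)$. For distinct $x,y,c$ the triangle inequality gives
\begin{equation}\label{eq:triangle}\min\{\chi(x,c),\chi(y,c)\}\leq\chi(x,y)+\kappa.\end{equation}
For finite sets $E,E'$, let $\Sigma(E,E')$ be the sum of $\chi(x,y)$ over all $(x,y)\in E\times E'$ with $x\neq y$. The following lemma expresses the shadowing of nearby cycles.

\begin{Lemma}\label{lem:shadow}
Let $O,O'$ be cycles, possibly equal, and let $x\in O$ and $y\in O'$ be distinct. For every integer $1\leq t\leq\#O$,
\[\chi(x,y)\leq 2dtw+\Sigma(O,O')/t.\]
\end{Lemma}

\begin{proof}
The pairs $(f^j(x),f^j(y))$ with $0\leq j<t$ are distinct, and each consists of distinct points. By~\eqref{eq:lip}, each has $\chi(f^j(x),f^j(y))\geq\chi(x,y)-2djw$.
\end{proof}

Finally we recall the energy pairing. In the non-archimedean case measures live on the Berkovich affine line, and $|x-y|$ is extended by the Hsia kernel. Let $[x]$ be the equilibrium measure of the closed disk of radius $r$ about $x$. This is normalized arc length on its boundary, or the Dirac mass at the associated Berkovich point. Then $\int G\,d[x]$ is at least $G(x)$, by subharmonicity, and obeys the upper bounds of Lemma~\ref{lem:holder}. Also
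\begin{equation}\label{eq:smooth}
0\leq\iint\log|x'-y'|\,d[x](x')\,d[y](y')-\log\max\{|x-y|,r\}\leq\kappa,
\end{equation}
and $\log\max\{|x-y|,r\}=\log|x-y|+\chi(x,y)$ when $x\neq y$. For real linear combinations $\nu,\nu'$ of the measures $[x]$, set
\[\langle\nu,\nu'\rangle=\iint\bigl(G(x)+G(y)-\log|x-y|\bigr)\,d\nu(x)\,d\nu'(y).\]
As $f$ is monic, its equilibrium measure $\mu$ has logarithmic potential $G$, which vanishes on the support of $\mu$. So if $\nu$ has mass $a$, then $\langle\nu,\nu\rangle$ is the logarithmic energy of $\nu-a\mu$. A difference of two positive measures of equal mass with continuous potentials has non-negative energy (\cite[\S\S2 and 4]{frl}; see also \cite[Chapter~8]{br}). Hence \emph{the pairing is positive semi-definite}.

\section{The proof of Theorem~\ref{th:one}}\label{sec:one}

Let $K$ be a number field over which $f$ and all points under consideration are defined. We attach a subscript $v$ to the quantities of Section~\ref{sec:local} at the place $v$. Thus $h(f)=\sum_vM_v$, and $\sum_v\kappa_v$ depends only on $d$.

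For a cycle $O$ of period $n$ and multiplier $\lambda\neq 0$, and a critical point $c$, put
\[u_v(O,c)=\frac1n\sum_{z\in O}\log|z-c|_v.\]
The product formula, the chain rule and~\eqref{eq:green} give, respectively,
\begin{equation}\label{eq:u}
\sum_vu_v(O,c)=0,\quad\ \sum_cu_v(O,c)=\frac{\log|\lambda|_v}{n}-\log|d|_v,\quad\ u_v(O,c)\leq M_v+2\kappa_v.
\end{equation}

Following~\cite{bd, pern}, \emph{dependence} is the equivalence relation generated by declaring $x\sim y$ if $f^a(x)=g(f^b(y))$ for some $a,b\geq 0$ and some non-constant polynomial $g$ commuting with an iterate of $f$. Such a $g$ satisfies $G_v\circ g=\deg(g)G_v$, since $\log^+|g(z)|_v-\deg(g)\log^+|z|_v$ is bounded. So dependent points satisfy $G_v(x)=\rho G_v(y)$ for some $\rho>0$ independent of $v$.

\begin{proof}[Proof of Theorem~\ref{th:one}]
Let $c_1$ be a critical point of largest canonical height, and let $S$ be the set of places with $G_v(c_1)<M_v$. By~\eqref{eq:u}, at every place
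\[u_v(O,c_1)\geq-(d-2)M_v-\tfrac1n\log^+|\lambda^{-1}|_v-O(\kappa_v),\]
with an implied constant depending only on $d$. For $v\notin S$ we may replace $-(d-2)M_v$ here by $M_v$. This is Lemma~\ref{lem:far} if $M_v>4\kappa_v$, and is trivial otherwise. Summing over all places, we find $B=B(d)$ with
\[(d-1)\sum_{v\in S}M_v\geq h(f)-\frac{h(\lambda)}{n}-B.\]
Suppose that the right side is positive. Then $\hat{h}_f(c_1)>0$, and by maximality every critical point $c\sim c_1$ has $G_v(c)\leq G_v(c_1)$ for all $v$. So for $v\in S$ the maximum $M_v$ is attained at a critical point independent of $c_1$, and
\[\sum_{c\not\sim c_1}\hat{h}_f(c)\geq\sum_{v\in S}M_v.\]
There are fewer than $d-1$ terms on the left. Let $c_2$ give the largest one.
\end{proof}

\section{Cycles of large period}\label{sec:long}

Put $W=\sum_vw_v=h(f)+\sum_v\kappa_v$. The integer $m$ is the same at every place. In the next two lemmas the implied constants depend only on $d$.

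\begin{Lemma}\label{lem:energy}
Let $E$ be a set of at most $d^m$ preperiodic points, let $a_x\geq 0$ for $x\in E$, and let $\nu=\sum_{x\in E}a_x[x]$. Then
\[\sum_v\Bigl(\langle\nu,\nu\rangle_v+\sum_{x\neq y}a_xa_y\chi_v(x,y)\Bigr)\ll mW\sum_xa_x^2.\]
In particular, cycles $O,O'$ of periods $n,n'$ with $\#(O\cup O')\leq d^m$ satisfy
\begin{equation}\label{eq:pairs}\sum_v\Sigma_v(O,O')\ll m\sqrt{nn'}\,W.\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:holder} and~\eqref{eq:smooth},
\[\langle\nu,\nu\rangle_v\leq 6d^{-m}w_v\Bigl(\sum a_x\Bigr)^2+2dmw_v\sum a_x^2-\sum_{x\neq y}a_xa_y\bigl(\log|x-y|_v+\chi_v(x,y)\bigr).\]
Use $(\sum a_x)^2\leq d^m\sum a_x^2$ and the product formula. For~\eqref{eq:pairs}, take the weights $n^{-1/2}$ on $O$ and $(n')^{-1/2}$ on $O'$, and recall that $\langle\nu,\nu\rangle_v\geq 0$.
\end{proof}

We now show that $u_v(O,c)$ differs from $G_v(c)$ essentially only through the one point of $O$ nearest to $c$. For a cycle $O$ of period $n$, set
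\[\pi_v(O,c)=\frac1n\max_{z\in O}\chi_v(z,c),\qquad\theta_v(O,c)=G_v(c)-u_v(O,c)-\pi_v(O,c).\]

\begin{Lemma}\label{lem:nearest}
If $O$ has period $n\leq d^m$ and non-zero multiplier, and $c$ is a critical point, then
\[\sum_v|\theta_v(O,c)|\ll mn^{-1/4}W+\sum_v\kappa_v.\]
\end{Lemma}

\begin{proof}
Let $\nu=\frac1n\sum_{z\in O}[z]$. By Lemma~\ref{lem:holder} and~\eqref{eq:smooth}, $\langle[c],[c]\rangle_v\ll mw_v$ and
\[\langle\nu,[c]\rangle_v=G_v(c)-u_v(O,c)-\frac1n\sum_{z\in O}\chi_v(z,c)+O\Bigl(\frac{w_v}{n}+\kappa_v\Bigr).\]
Lemma~\ref{lem:energy} gives $\sum_v\langle\nu,\nu\rangle_v\ll mW/n$. The Cauchy--Schwarz inequality, applied at each place and then to the sum over places, yields
\[\sum_v|\langle\nu,[c]\rangle_v|\ll mn^{-1/2}W.\]

It remains to discard all but the largest of the terms $\chi_v(z,c)$, and we may assume $n\geq 2$. Fix $v$, list $O$ as $z_1,\dots,z_n$ in order of increasing distance from $c$, and put $b_j=\max\{\chi_v(z_j,c)-\kappa_v,0\}$ and $\Sigma_v=\Sigma_v(O,O)$. By~\eqref{eq:triangle} we have $b_j\leq\chi_v(z_i,z_j)$ for $i<j$. Hence $\sum_j(j-1)b_j\leq\Sigma_v$, and Lemma~\ref{lem:shadow} with $t=\lceil n^{1/2}\rceil$ gives $b_2\ll n^{1/2}w_v+n^{-1/2}\Sigma_v$. Separating the terms with $j-1\leq n^{1/4}$ from the others, we get
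\[\sum_{j\geq 2}b_j\leq n^{1/4}b_2+n^{-1/4}\Sigma_v\ll n^{3/4}w_v+n^{-1/4}\Sigma_v.\]
By~\eqref{eq:pairs}, the sum of the right side over all places is $\ll mn^{3/4}W$. Since $\frac1n\sum_{j\geq 2}\chi_v(z_j,c)\leq\kappa_v+\frac1n\sum_{j\geq 2}b_j$, the lemma follows.
\end{proof}

In this notation, the first two relations in~\eqref{eq:u} become
\begin{gather}
\sum_v\pi_v(O,c)=\hat{h}_f(c)-\sum_v\theta_v(O,c),\label{eq:piglobal}\\
\sum_cG_v(c)=\frac{\log|\lambda|_v}{n}-\log|d|_v+\sum_c\bigl(\pi_v(O,c)+\theta_v(O,c)\bigr).\label{eq:pilocal}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Implied constants now depend on $d$, $k$ and $\tau$. Call the cycles $O_1,\dots,O_k$, take $m=\lceil\log_d(2n_k)\rceil\ll\log(2n_1)$, and write $\pi_{i,v}(c)=\pi_v(O_i,c)$.

We first show that two cycles are rarely close to the same critical point $c$. Let $i<j$. Apply~\eqref{eq:triangle} and Lemma~\ref{lem:shadow}, with $t=\lceil n_i^{3/4}\rceil$, to the points of $O_i$ and $O_j$ nearest to $c$. This gives
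\[n_i\min\{\pi_{i,v}(c),\pi_{j,v}(c)\}\ll n_i^{3/4}w_v+n_i^{-3/4}\Sigma_v(O_i,O_j).\]
By~\eqref{eq:periods} and~\eqref{eq:pairs} we have $\sum_v\Sigma_v(O_i,O_j)\ll mn_i^{3/2}W$, so that
\[\sum_v\min\{\pi_{i,v}(c),\pi_{j,v}(c)\}\ll mn_1^{-1/4}W.\]
Together with Lemma~\ref{lem:nearest}, this shows that the quantity
\[\eta_v=3d^{1-m}w_v+\kappa_v+\sum_c\Bigl(\sum_i|\theta_v(O_i,c)|+\sum_{i<j}\min\{\pi_{i,v}(c),\pi_{j,v}(c)\}\Bigr)\]
satisfies $\sum_v\eta_v\ll n_1^{-1/5}h(f)+1$.

Let $\mathcal{C}$ be a set of at most $k$ critical points. We claim that at every place
\begin{equation}\label{eq:claim}
\sum_{c\in\mathcal{C}}G_v(c)\leq\sum_{i=1}^k\Bigl(\frac{\log^+|\lambda_i|_v}{n_i}+\sum_{c\notin\mathcal{C}}\pi_{i,v}(c)\Bigr)+\eta_v,
\end{equation}
the sums over $c$ being taken with multiplicity as always. This is clear unless some $c_0\in\mathcal{C}$ has $G_v(c_0)>3d^{-m}w_v$. In that case Lemma~\ref{lem:holder} shows that $\pi_{i,v}(c_0)=0$ for all $i$. For each of the other points $c\in\mathcal{C}$, choose an index $j(c)$ maximizing $\pi_{j,v}(c)$. At most $k-1$ indices are chosen, so some index $i$ is not. For this $i$ and all $c\in\mathcal{C}\setminus\{c_0\}$, the number $\pi_{i,v}(c)=\min\{\pi_{i,v}(c),\pi_{j(c),v}(c)\}$ is one of the terms of $\eta_v$. So~\eqref{eq:claim} follows from~\eqref{eq:pilocal} for the cycle $O_i$.

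Summing~\eqref{eq:claim} over all places and using~\eqref{eq:piglobal}, we get
\[\sum_{c\in\mathcal{C}}\hat{h}_f(c)\leq\sum_{i=1}^k\frac{h(\lambda_i)}{n_i}+k\sum_{c\notin\mathcal{C}}\hat{h}_f(c)+2\sum_v\eta_v.\]
Add $\sum_{c\notin\mathcal{C}}\hat{h}_f(c)$ to both sides, and minimize over $\mathcal{C}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
The upper bound follows from~\eqref{eq:u}. If exactly $k$ of the multipliers are non-zero, then at least $d-1-k$ distinct critical points are periodic, so $\hcrit^{[k]}(f)=0$. If $k=0$ this says that $h(f)=0$. Otherwise apply Theorem~\ref{th:sharp} with $\tau=1$, taking $N$ so large that $CN^{-1/5}\leq\frac12$.
\end{proof}

\begin{Remark}\label{rem:sharp}
Let $d\geq k+2$, and consider the polynomials $z^{d-k-1}P(z)$ with $P$ monic of degree $k+1$. They have at most $k+1$ critical points with infinite orbit, counted with multiplicity, and so $(k+1)\hcrit^{[k]}\leq\hcrit$. This family has dimension $k+1$ in $\polym{d}$ and contains $z^d$, which for large $n$ has $k$ cycles of period $n$ and multiplier $d^n$. Keeping these $k$ multipliers fixed leaves a family of positive dimension, on which the height is unbounded. So $k+1$ cannot be increased in Theorem~\ref{th:main}, nor decreased in Theorem~\ref{th:sharp}.
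\end{Remark}

\section{Cycles of bounded period}\label{sec:short}

We begin with two preparatory lemmas. Let $L$ be an algebraically closed field with a non-trivial valuation $|\cdot|$ of any rank, written multiplicatively, and residue characteristic $0$ or greater than $d$. We use the following standard consequences of Gauss's lemma. A non-constant polynomial maps a closed disk onto a closed disk. After both are rescaled to the unit disk, it has a non-constant \emph{reduction}, whose degree is that of the map between the disks. The roots in the unit disk of a polynomial with non-zero reduction reduce, with multiplicity, to the roots of the reduction. In particular, the critical points of the reduction of $f$ on a disk are the reductions of the critical points of $f$ in that disk.

Let $f\in L[z]$ be monic of degree $d$, and let $F=f^Q$ be an iterate. If $F(z)=z$ and $|F'(z)|=1$, write $F(z+t)=z+\sum_{j\geq 1}a_jt^j$, and let $\Delta_z$ be the closed disk about $z$ of radius
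\[\rho_z=\min\{|a_j|^{-1/(j-1)}:j\geq 2,\ a_j\neq 0\}\leq 1.\]

\begin{Lemma}\label{lem:disks}
The map $F$ sends $\Delta_z$ onto itself with degree at least $2$. Two such disks are equal or disjoint, and $f(\Delta_z)=\Delta_{f(z)}$. Every critical point $c$ of $f$ satisfies $|z-c|\geq\rho_z$.
\end{Lemma}

\begin{proof}
The disk of radius $\rho$ about $z$ is sent by $F$ onto the one of radius $\max_j|a_j|\rho^j$, with degree the largest $j$ attaining the maximum. This gives the first claim, and shows that $\Delta_z$ is the largest closed disk containing $z$ which $F$ maps into itself. So two of these disks which meet are equal. It also shows that $f(\Delta_z)\subseteq\Delta_{f(z)}$, and equality follows from $\Delta_{f(z)}=f(f^{Q-1}(\Delta_{f(z)}))\subseteq f(\Delta_z)$. Finally, $|F'(z+t)|=1$ when $|t|<\rho_z$.
\end{proof}

In characteristic $0$ we give each cycle $\Gamma$ of a polynomial $g$ of degree at least $2$ a \emph{weight} $\omega\geq 1$. If the multiplier is a root of unity of order $q$, then $\omega$ is the integer such that each point of $\Gamma$ is a root of $g^l(z)-z$ of multiplicity $\omega q+1$, for every multiple $l$ of $q\cdot\#\Gamma$. Over $\CC$ this is the number of cycles of attracting petals~\cite[\S10]{milnor}. All other cycles have weight $1$. We need the following form of the Fatou--Shishikura inequality. It is contained in~\cite{epstein}, and we recall the argument of Douady and Hubbard~\cite{dh}.

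\begin{Lemma}\label{lem:fs}
For $g\in\CC[z]$ of degree at least $2$, the total weight of the cycles whose multipliers satisfy $0<|\lambda|\leq 1$ is at most the number of distinct critical values with infinite orbit.
\end{Lemma}

\begin{proof}
Take finitely many such cycles, and let $Y$ be the union of those which are not parabolic. Choose a polynomial $P$ with $P=0$ and $P'=-g'$ on $Y$, vanishing to high order on the parabolic cycles, at the critical points, and at all points outside $Y$ of the finite critical orbits. For small $t>0$, $g+tP$ restricts to a polynomial-like map of degree $\deg g$. It has the same critical points and values as $g$, and finite critical orbits stay finite. The cycles in $Y$ are now attracting with non-zero multiplier, and the parabolic cycles keep their weights. By the straightening theorem~\cite{dh} and Fatou's theorems~\cite[\S\S8, 10]{milnor}, each cycle in $Y$ and each cycle of petals has a critical value with infinite orbit in its basin. These basins are disjoint.
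\end{proof}

Now fix periods $n_1,\dots,n_k$, let $Q$ be their least common multiple, and put $F=f^Q$ and $D=d^Q$. For $T\geq 2$, let $Z_T$ be the set of $\boldsymbol{\lambda}=(\lambda_1,\dots,\lambda_k)\in\Gm^k$ for which there exist a non-empty $I\subseteq\{1,\dots,k\}$, a polynomial $g$ with $2\leq\deg g\leq D$, and points $y_i$ and divisors $l_i$ of $Q$ for $i\in I$, such that
\begin{enumerate}
\item[(i)] $g^{l_i}(y_i)=y_i$ and $(g^{l_i})'(y_i)=\lambda_i$;
\item[(ii)] if a cycle contains $y_i$ for $b\geq 2$ indices $i$, then $(g^Q)'=1$ on it, and its weight is at least $b$;
\item[(iii)] fewer than $\#I$ critical values of $g$ have an orbit of more than $QT$ points.
\end{enumerate}
These are finite Boolean combinations of polynomial conditions. By Chevalley's theorem, $Z_T$ is constructible over $\QQ$, and has this description over every algebraically closed field of characteristic $0$. Under (i) and (ii), the cycles through the $y_i$ have total weight at least $\#I$. So Lemma~\ref{lem:fs} shows that $Z_T(\CC)$ misses the closed unit polydisk.

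We return to number fields, and let $f$ have distinct cycles $O_i$ of periods $n_i$ and multipliers $\lambda_i\neq 0$. Enumerate $\ZZ[x_1,\dots,x_k]$ as $P_1,P_2,\dots$, and set
\[\Lambda_{s,v}=\kappa_v+\sum_{j\leq s,\ P_j(\boldsymbol{\lambda})\neq 0}\bigl|\log|P_j(\boldsymbol{\lambda})|_v\bigr|.\]
Since $\sum_v\bigl|\log|x|_v\bigr|=2h(x)$ for $x\neq 0$, we have
\begin{equation}\label{eq:Lambda}\sum_v\Lambda_{s,v}\ll_{d,k,s}1+\sum_ih(\lambda_i).\end{equation}

\begin{Lemma}\label{lem:trapped}
There is an $s$, depending only on $d$, $T$ and the periods, with the following property. If $\boldsymbol{\lambda}\notin Z_T$ and $M_v>s\Lambda_{s,v}$, then $f$ has $k$ distinct critical points $c$ such that $G_v(c)<M_v$ and
\begin{equation}\label{eq:trapped}
0<|F^i(c)-F^j(c)|_v\leq e^{-M_v/(2D)}\qquad(0\leq i<j<T).
\end{equation}
\end{Lemma}

\begin{proof}
For $s\geq 3$ the condition $G_v(c)<M_v$ follows from~\eqref{eq:trapped}, since $|F(c)-c|_v\leq 1$ and~\eqref{eq:green} give $DG_v(c)\leq M_v+3\kappa_v<2M_v$. So we need only consider~\eqref{eq:trapped}.

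Suppose that there is a counterexample for every $s$, with absolute value $|\cdot|_s$ (extended to $\overline{\QQ}$) and maximal escape rate $M_s>0$. Let $L$ be the ultrapower of $\overline{\QQ}$ along a non-principal ultrafilter on the indices $s$. It is algebraically closed. By \L o\'s's theorem, the counterexamples define a monic $f\in L[z]$ with distinct cycles $O_i$ of periods $n_i$ and non-zero multipliers $\boldsymbol{\lambda}\notin Z_T(L)$. For $x=(x_s)\in L$ let
\[\sigma(x)=\lim\frac{\log|x_s|_s}{M_s}\in[-\infty,\infty],\]
the limit being taken along the ultrafilter. Since $\kappa_s/M_s\to 0$, the set $\{\sigma\leq 0\}$ is a valuation ring of $L$, with units $\{\sigma=0\}$. Write $|\cdot|$ for the valuation, and a bar for reduction. By hypothesis every non-zero $P_j(\boldsymbol{\lambda})$ is a unit. So $\QQ(\boldsymbol{\lambda})$ embeds in the residue field, which has characteristic $0$, and $\overline{\boldsymbol{\lambda}}\notin Z_T$.

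We first check that the disks $\Delta_z$, for $z\in O_i$, are small. By Lemma~\ref{lem:far} there is a critical point $z+t$ of $f$ with $\sigma(t)\geq 1$. From $F'(z+t)=0$ and $a_D=1$ we get $|a_j|\geq|t|^{D-j}\geq|t|>1$ for some $j<D$, and $j\geq 2$ because $|a_1|=1$. Hence $\rho_z\leq|t|^{-1/D}$, and
\begin{equation}\label{eq:small}\sigma(x-y)\leq-1/D\qquad\text{for all }x,y\in\Delta_z.\end{equation}

By Lemma~\ref{lem:disks} these disks fall into disjoint cycles. Let $\Delta,f(\Delta),\dots,f^{l-1}(\Delta)$ be one of them, and let $I$ be the set of $i$ for which $O_i$ lies in its union. Let $g$ be the reduction of $f^l:\Delta\to\Delta$. Since $g^{Q/l}$ is the reduction $\overline{F}$ of $F$, we have $2\leq\deg g\leq D$. For $i\in I$, the set $O_i\cap\Delta$ is a cycle of $f^l$ of period $l_i=n_i/l$. Let $y_i$ be the reduction of one of its points. Then (i) holds for $\overline{\boldsymbol{\lambda}}$.

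To verify (ii), let $\Gamma$ be a cycle of $g$ containing $y_i$ for $b\geq 2$ indices $i$. For these $i$, reduction maps $O_i\cap\Delta$ onto $\Gamma$ with fibres of size $t_i=l_i/\#\Gamma$. A point $y\in\Gamma$ is therefore a multiple root of $\overline{F}(z)-z$, so $\overline{F}'(y)=1$ and $(g^Q)'(y)=1$. Let $\Gamma$ have weight $\omega$ and multiplier $\zeta$, of order $q$. Then $\overline{\lambda}_i=\zeta^{t_i}$ has order $q_i\geq q/t_i$. As reduction is injective on $\QQ(\boldsymbol{\lambda})$, the multiplier $\lambda_i$ also has order $q_i$, and $F'=1$ on $O_i$. So each point of $O_i$ is a root of $F(z)-z$ of multiplicity at least $q_i+1$. Counting the roots which reduce to $y$, we find
\[\omega q+1\geq\sum_{y_i\in\Gamma}t_i(q_i+1)\geq b(q+1),\]
and so $\omega\geq b$.

Since $\overline{\boldsymbol{\lambda}}\notin Z_T$, condition (iii) fails. By the chain rule, every critical value of $g$ is the reduction of $f^{l-j}(c)$ for some $0\leq j<l$ and some critical point $c\in f^j(\Delta)$ of $f$. So the cycle of disks contains at least $\#I$ distinct critical points of $f$ whose orbits have more than $QT$ points. For each of them, the points $F^j(c)$ with $0\leq j<T$ are distinct and lie in one disk. Taking all cycles of disks together, we obtain $k$ such critical points. By~\eqref{eq:small} and \L o\'s's theorem, infinitely many of the supposed counterexamples have $k$ distinct critical points satisfying~\eqref{eq:trapped}. This is a contradiction.
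\end{proof}

\begin{Proposition}\label{prop:short}
There are $T$, $\epsilon>0$, $A$ and $B$, depending only on $d$ and $n_1,\dots,n_k$, such that if $\boldsymbol{\lambda}\notin Z_T$ and $h(f)>A\sum h(\lambda_i)+B$, then $f$ has $k+1$ distinct critical points with $\hat{h}_f(c)>\epsilon h(f)$.
\end{Proposition}

\begin{proof}
Put $\alpha=1/(2d^{k+1})$, and choose $T$ so that
\[\binom{T}{2}\frac{\alpha}{2D}\geq 2C_0T\log T+1.\]
Take $s$ from Lemma~\ref{lem:trapped}, and let $S$ be the set of places with $M_v>s\Lambda_{s,v}$. By~\eqref{eq:Lambda}, we can choose $A$ and $B$ so that the hypothesis implies $\sum_{v\in S}M_v\geq h(f)/2>0$ and $W\leq 2h(f)$.

At each $v\in S$ we have a tuple $(\gamma_0,\dots,\gamma_k)$ of distinct critical points, where $G_v(\gamma_0)=M_v$ and the others satisfy~\eqref{eq:trapped}. There are at most $d^{k+1}$ tuples, so one of them serves on a set $S'\subseteq S$ with $\sum_{v\in S'}M_v\geq\alpha h(f)$. Then $\hat{h}_f(\gamma_0)\geq\alpha h(f)$. For $c\in\{\gamma_1,\dots,\gamma_k\}$, apply the product formula to $\prod_{0\leq i<j<T}(F^i(c)-F^j(c))$. Using~\eqref{eq:trapped} on $S'$ and Lemma~\ref{lem:vand} elsewhere, we get
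\[0\leq-\binom{T}{2}\frac{\alpha}{2D}h(f)+T^2D^T\hat{h}_f(c)+2C_0h(f)T\log T.\]
Hence $\hat{h}_f(c)\geq T^{-2}D^{-T}h(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
With $C$ as in Theorem~\ref{th:sharp}, choose $N$ with $CN^{-1/5}\leq\frac12$. If $n_1\geq N$ and $h(f)>4\sum h(\lambda_i)/n_i+4C$, that theorem gives $(k+1)\hcrit^{[k]}(f)>h(f)/4$. So $f$ has more than $k$ distinct critical points, and after removing the $k$ of largest height there remains one of height greater than $h(f)/(4(k+1)(d-1))$.

Only finitely many tuples of periods satisfy~\eqref{eq:periods} with $n_1<N$. Apply Proposition~\ref{prop:short} to each of them, let $Z$ be the union of the resulting sets $Z_T$, and adjust the constants using $n_i\leq\tau N^2$.
\end{proof}

\section{Algebraic families and unrestricted periods}\label{sec:function}

In this section $K$ is either a number field or the function field of a smooth projective curve over $\Bbbk$, with $\Bbbk$ as in Theorem~\ref{th:geom}. In the second case the places are the points of the curve, each with weight $1$ and $|x|_v=e^{-\operatorname{ord}_v(x)}$, and all of them are tame. Lemmas~\ref{lem:energy} and~\ref{lem:nearest} use only the product formula, and hold in both cases. Where the multipliers are units, Lemma~\ref{lem:disks} can take the place of condition~\eqref{eq:periods}.

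\begin{Proposition}\label{prop:tame}
For $\alpha>0$ there is an $N=N(d,k,\alpha)$ with the following property. Let $f$ have $k$ distinct cycles, of periods at least $N$ and non-zero multipliers $\lambda_i$, and let $U$ be the set of tame places at which every $\lambda_i$ is a unit. If
\[h(f)>N\sum_v\kappa_v\quad\text{and}\quad\sum_{v\in U}M_v\geq\alpha h(f),\]
then $f$ has $k+1$ critical points with infinite, pairwise disjoint orbits.
\end{Proposition}

\begin{proof}
Order the cycles $O_i$ so that $n_1\leq\dots\leq n_k$. Let $E_i$ consist of $O_1\cup\dots\cup O_i$ and the points $f^j(c)$ with $c$ a preperiodic critical point and $1\leq j\leq n_i$. Then $\#E_i\leq(k+d)n_i$. In all quantities involving $E_i$ or $O_i$ we take $m=\lceil\log_d((k+d)n_i)\rceil$, and we write $r_i$ for the corresponding radius. By Lemmas~\ref{lem:energy} and~\ref{lem:nearest},
\[\eta_v=\sum_{i=1}^k\Bigl(n_i^{-3/2}\Sigma_v(E_i,E_i)+\sum_c|\theta_v(O_i,c)|\Bigr)\]
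satisfies $\sum_v\eta_v\ll_{d,k}N^{-1/5}h(f)$. So if $N$ is large, there is a $v\in U$ with $\eta_v<M_v/2$. We work at this place, where $w=M>0$, and form the disks $\Delta_z$ of Lemma~\ref{lem:disks} with $Q$ a common multiple of the periods.

Fix $i$. By~\eqref{eq:pilocal}, $\sum_c\pi(O_i,c)\geq M/2$, so $\chi(z,c)\geq n_iM/(2d)$ for some $z\in O_i$ and some critical point $c$. Lemma~\ref{lem:disks} gives $\rho_z\leq r_ie^{-n_iM/(2d)}$. By~\eqref{eq:lip}, then,
\[\rho_x\leq r_ie^{-n_iM/(4d)}\quad\text{for }x=f^j(z),\ 0\leq j\leq n_i/(8d^2).\]
If each of these disks $\Delta_x$ contained a point of $E_i$ other than $x$, we would have $\Sigma(E_i,E_i)\geq n_i^2M/(32d^3)$. For large $N$ this contradicts $\eta_v<M/2$. So
\begin{equation}\label{eq:alone}\Delta_x\cap E_i=\{x\}\quad\text{for some }x\in O_i.\end{equation}

Let $V_i=\bigcup_{z\in O_i}\Delta_z$. If $V_j$ met $V_i$ for some $j<i$, then $O_j$ would meet every disk of $V_i$, contrary to~\eqref{eq:alone}. So the $V_i$ are pairwise disjoint. They are also bounded and forward invariant.

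Next we find an infinite critical orbit in $V_i$. With $x$ as in~\eqref{eq:alone}, let $j\geq 1$ be least such that $f$ has degree $e\geq 2$ on $\Delta_y$, where $y\in O_i$ and $f^j(y)=x$. By Lemma~\ref{lem:disks}, $j$ exists and $j\leq n_i$. The disk $\Delta_y$ contains $e-1$ critical points, counted with multiplicity. Since $y$ is not critical, $f(y)$ has at least two distinct preimages in $\Delta_y$, and these account for at most $e-2$ of them. So some critical point $c\in\Delta_y$ has $f(c)\neq f(y)$. As $f^{j-1}$ is injective on $\Delta_{f(y)}$, we get $f^j(c)\in\Delta_x\setminus\{x\}$. By~\eqref{eq:alone}, $c$ is not preperiodic.

Finally, a critical point with $G(c)=M>0$ has an unbounded orbit, which meets none of the $V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}]
After a finite extension of $K$, we may assume that $f$ is normalized as in Section~\ref{sec:local} and that its critical points and the given cycles are $K$-rational. Every $\kappa_v$ vanishes, so $h(f)=\sum_v\log^+\|\mathbf{c}\|_v$, which is positive because $f$ is not isotrivial. Proposition~\ref{prop:tame} now applies with $\alpha=1$. Its conclusion is impossible for $k=d-1$, so only the values $k\leq d-1$ need be considered, and $N$ depends only on $d$.

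The classes in the second assertion form a constructible set. If it were infinite, the generic point of a curve in it would give a non-isotrivial $f$ with $d-1$ distinct cycles of the given periods and multipliers. Suppose that $k$ of the multipliers are non-zero. Then $f$ has $k+1$ critical points with infinite orbit (if $k=0$, because $h(f)>0$), and $d-1-k$ periodic critical points. This is one critical point too many.
\end{proof}

\begin{Remark}
Let $f$, over a number field, have $k$ parabolic cycles and no $k+1$ infinite, pairwise disjoint critical orbits. By Fatou's theorem $M_v=0$ at every archimedean place. Proposition~\ref{prop:tame} then shows, for any $\alpha>0$, that if the periods and $h(f)$ are large, the primes $p\leq d$ contribute at least $(1-\alpha)h(f)$. For long parabolic cycles, this concentration of the height at small primes is the only case which we cannot exclude without~\eqref{eq:periods}.
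\end{Remark}

\end{document}
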